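\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\cS{\mathcal{S}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Euler Characteristic of Periodic Curves]{A Short Computation of the Euler Characteristic of Periodic Curves of Quadratic Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Kiwi's formula for the Euler characteristic of the curve of quadratic rational maps whose marked critical point has period $p$.
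\end{abstract}

\maketitle

\section{Introduction}

Let $\cS_p$ be the set of conjugacy classes of quadratic rational maps with a marked critical point of exact period $p$. These \emph{periodic curves} are Riemann surfaces of finite type, and their ends have been examined from several points of view (e.g.\ see \cite{Sti93,Ree03,KR13,RS24}). Kiwi~\cite{Kiw25} expressed the Euler characteristic of $\cS_p$ through two counts of postcritically finite maps. Our purpose is to give a simpler proof of his theorem.

Write $\eta'(p)$ for the number of $c\in\C$ such that $0$ has exact period $p$ under $Q_c(z):=z^2+c$. Write $\eta'_{II}(p)$ for the number of \emph{type II centers} in $\cS_p$, that is, of maps whose marked cycle also contains the other critical point. The latter were counted by Kiwi and Rees~\cite{KR13}, but we will not need the value of either number.

\begin{introtheorem}[Kiwi]\label{A}
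For every $p\ge3$,
$$\chi(\cS_p)=\frac{2\eta'(p)}{3}-\eta'_{II}(p).$$
\end{introtheorem}

The proof in \cite{Kiw25} adapts the method of Bonifant, Kiwi and Milnor~\cite{BKM10} for cubic polynomials. It finds the order of a one-form $d\tau$ at each puncture by comparing a parameter derivative with a dynamical derivative. The comparison relies on the classification of quadratic dynamics on the Berkovich line~\cite{Kiw14}, and on the construction of parabolic and polynomial rescalings of parameter space. Two kinds of punctures are treated separately, and their contributions are added using the degree of $\cS_p$ as a plane curve.

We keep from \cite{Kiw25} the form $d\tau$, the comparison of the two derivatives, and the picture of a parabolic scale followed by a polynomial one. The argument is shortened in three ways. First, we build from $d\tau$ a cubic differential $\Theta$ with a triple pole at every puncture. Its other zeros and poles are the maps counted in Theorem~\ref{A}, so no degree computation is needed, and one normal form covers all punctures. Second, the quotient of the two derivatives is a finite sum $T$ along the critical cycle, and we compute its limit term by term. Parameter space is never rescaled. Third, the polynomial scale is located by a stopping time (Lemma~\ref{l:balls}), which replaces the non-Archimedean classification.

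The proof uses only two classical facts from dynamics. The fixed point multipliers of a quadratic rational map satisfy
\begin{equation}\label{eq:index}
\lambda_1\lambda_2\lambda_3=\lambda_1+\lambda_2+\lambda_3-2
\end{equation}
(see \cite[Lemma~3.1]{Mil93}). By Fatou's theorem, a fixed point of multiplier $1$ attracts a critical point with infinite orbit (see \cite[\S10]{Mil06}). The transversality statements that we need are all proved below, by known methods.

The paper has four further sections.

In \S\ref{s:prelim}, we fix two normal forms and prove a transversality lemma.

In \S\ref{s:asym}, we state the Main Lemma, define $\Theta$, and deduce Theorem~\ref{A}.

In \S\ref{s:parabolic}, we follow the critical orbit at the parabolic scale discovered by Stimson~\cite{Sti93} (see also Epstein~\cite{Eps00}).

In \S\ref{s:poly}, we pass to the polynomial scale and finish the proof of the Main Lemma.

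\section{Preliminaries}\label{s:prelim}

Throughout, $p\ge3$, and $f^n$ is the $n$-th iterate of $f$.

\subsection{Two normal forms}
Placing the marked critical point and its first two images at $0,\infty,1$ identifies $\cS_p$ with the set of $(a,b)\in\C^*\times\C$ such that $0$ has exact period $p$ under
$$F(Z):=1+\frac bZ+\frac a{Z^2}.$$
Near $\cS_p$ we have the holomorphic functions
$$\omega_p:=F^p(0),\qquad G:=\frac{d}{dW}F^{p-1}(1/W)\Big|_{W=0},\qquad P:=b^3-4ab-8a^2,$$
and $\cS_p$ is locally the zero set of $\omega_p$.

Computations will be done in the family
$$f(z)=f_{\mu,v}(z):=v+\frac{\mu z^2}{z+1},\qquad \mu\ne0.$$
The critical points are $0$, which is marked, and $-2$, with $f(-2)=v-4\mu$. The point $\infty$ is fixed with multiplier $1/\mu$, and its other preimage is $-1$. We have
\begin{equation}\label{eq:diff}
\frac{f(z)-f(w)}{z-w}=\mu\,\frac{(z+1)(w+1)-1}{(z+1)(w+1)},\qquad f'(z)=\mu\,\frac{z(z+2)}{(z+1)^2}.
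\end{equation}
For $\mu v(1+v+\mu v)\neq0$, define $\kappa$ and $\Phi(\mu,v):=(a,b)$ by
\begin{equation}\label{eq:Phi}
\frac1\kappa=1+\frac1\mu+\frac1{\mu v},\qquad a=\frac{\kappa^3}{\mu v},\qquad b=-\frac{\kappa^2(v+2)}{\mu v}.
\end{equation}
Then $h(z):=\kappa z/(z-v)$ conjugates $f$ to $F$, since $F\circ h$ and $h\circ f$ both equal $\kappa\bigl(1+v(z+1)/(\mu z^2)\bigr)$.

Conversely, let $\kappa$ be a non-critical fixed point of $F$. One always exists, since there are three fixed points counted with multiplicity, while at most one is critical and such a fixed point is simple. Put $\mu:=1/F'(\kappa)$ and $v:=\kappa^3/(\mu a)$. Then \eqref{eq:Phi} holds, so $\Phi$ is onto $\C^*\times\C$.

Let
$$z_j:=f^j(0),\qquad \rho_j:=(f^{j-1})'(z_1)=f'(z_1)\cdots f'(z_{j-1}).$$
Thus $z_1=v$ and $\rho_1=1$. Near $\Phi^{-1}(\cS_p)$, the conjugacy and \eqref{eq:Phi} give
\begin{equation}\label{eq:pull}
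\omega_p=h(z_p),\qquad G=\kappa v\,h'(z_p)\,\rho_p,\qquad P=-\frac{\kappa^6}{\mu^3v}\,(v+2-4\mu).
\end{equation}
Hence $\omega_p$, $G$, $P$ are non-vanishing multiples of $z_p$, $\rho_p$, $f(-2)+2$, respectively.

\subsection{Complex transversality}
The argument of this subsection is Thurston's contraction principle~\cite{DH93}, with Epstein's extension to multiple poles~\cite{Eps99}. It is applied to the differentials used by Tsujii, Levin, and Levin, Shen and van Strien \cite{Tsu00,Lev11,LSvS19}.

A \emph{segment} of $f=f_{\mu,v}$ is an orbit $x_1,\dots,x_\ell$ that starts at a critical value and stops on its first visit to $\{0,-1,-2\}$. Its points are finite and distinct. We attach to it the quadratic differential
$$\sum_{i=1}^{\ell}\frac{\gamma_i}{z-x_i}\,dz^2,\qquad \gamma_i:=\frac1{(f^{i-1})'(x_1)}.$$
At infinity, its coefficient is $z^{-1}\sum\gamma_i+z^{-2}\sum\gamma_ix_i+O(z^{-3})$.

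\begin{lemma}\label{l:qd}
Let $\phi\neq0$ be a linear combination of differentials of segments. Assume that, at infinity, either $\phi=O(z^{-3})\,dz^2$, or $\mu=1$ and $\phi=O(z^{-2})\,dz^2$. Then $f^*\phi=2\phi$.
\end{lemma}

\begin{proof}
The pushforward $f_*\phi$ is the sum of the pullbacks of $\phi$ by the two inverse branches of $f$. Pushing forward a germ with at most a simple pole gives at most a simple pole. Away from the critical values, the only finite pole of $f_*\bigl(dz^2/(z-x_i)\bigr)$ is at $x_{i+1}$, with residue $1/f'(x_i)$, if $i<\ell$. There is none if $i=\ell$. As $\gamma_{i+1}=\gamma_i/f'(x_i)$, the finite poles of $\phi-f_*\phi$ are simple and lie at critical values. At $\infty$ there is also at most a simple pole. This is clear under the first assumption. Under the second, $f(z)=z+O(1)$, so $\phi$ and $f_*\phi$ have the same $z^{-2}$ term. A non-zero quadratic differential on the sphere has at least four poles, counted with multiplicity. Hence $f_*\phi=\phi$.

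Therefore, with $\D_r:=\{|z|<r\}$,
$$\int_{\D_r}\bigl(f_*|\phi|-|f_*\phi|\bigr)=\int_{f^{-1}(\D_r)}|\phi|-\int_{\D_r}|\phi|\le\int_{f^{-1}(\D_r)\setminus\D_r}|\phi|.$$
The right side tends to $0$ as $r\to\infty$. Under the first assumption $|\phi|$ is integrable, and under the second the domain lies in an annulus $r\le|z|\le r+O(1)$. The integrand on the left is non-negative, so it vanishes. Thus $|\phi+\sigma^*\phi|=|\phi|+|\sigma^*\phi|$, where $\sigma$ is the deck involution of $f$. The meromorphic function $\sigma^*\phi/\phi$ is then real and non-negative, hence constant, and it equals $1$ because $\sigma$ is an involution. Finally, $f^*\phi=f^*f_*\phi=\phi+\sigma^*\phi=2\phi$.
\end{proof}

If a segment runs from $x_1=f(\xi)$ to $x_\ell=\xi'$, with $\xi,\xi'\in\{0,-2\}$, we call the function $E(\mu,v):=f_{\mu,v}^\ell(\xi)-\xi'$ its \emph{relation}. The chain rule gives
\begin{equation}\label{eq:chain}
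\gamma_\ell\,dE=\sum_{i=1}^\ell\gamma_i\Bigl(dv+(x_i-v)\frac{d\mu}\mu\Bigr).
\end{equation}

\begin{corollary}\label{c:trans}
\begin{enumerate}
\item If $\mu=1$, then $\sum\gamma_i\ne0$ for every segment.
\item The relations of disjoint segments ending at critical points have linearly independent differentials.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) fails, the differential $\phi$ of the segment satisfies $f^*\phi=2\phi$. But $f(z)=z+O(1)$ implies $f^*\phi/\phi\to1$ at infinity.

If (2) fails, then by \eqref{eq:chain} some non-trivial combination $\phi$ of the differentials of the segments is $O(z^{-3})\,dz^2$. So $f^*\phi=2\phi$. But $\phi$ has a simple pole at a critical point, where $f^*\phi$ has even order.
\end{proof}

\begin{proposition}\label{p:interior}
The differential $d\omega_p$ is non-zero at each point of $\cS_p$. On $\cS_p$, the function $G$ has exactly $\eta'_{II}(p)$ zeros and $P$ has exactly $\eta'(p)$ zeros. All of them are simple.
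\end{proposition}

\begin{proof}
By \eqref{eq:pull}, $G$ vanishes when the free critical point is in the marked cycle. Also $P$ vanishes when the free critical point is fixed, that is, when the map is conjugate to some $Q_c$. This gives the counts.

Differentials whose pullbacks by $\Phi$ are independent are themselves independent, so we may work with $f$ and apply Corollary~\ref{c:trans}(2). If $-2$ is not in the cycle, then $z_1,\dots,z_p$ is a segment and $dz_p\ne0$. If $-2$ is fixed, it forms a second segment, so $dz_p$ and $d(f(-2)+2)$ are independent. If $z_k=-2$ with $0<k<p$, the cycle splits into two segments, with relations $z_k+2$ and $f^{p-k}(-2)$. The second has differential $dz_p$, because $f'(-2)=0$. Since $\rho_p$ is locally a non-vanishing multiple of $z_k+2$, the differentials $dz_p$ and $d\rho_p$ are independent.
\end{proof}

In particular, $\cS_p$ is a smooth algebraic curve. It is the complement of a finite number $N_p$ of punctures in a compact, possibly disconnected, Riemann surface $\widehat{\cS_p}$.

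\section{Asymptotics of Transversality}\label{s:asym}

\subsection{Statement of the Main Lemma}
On $\Phi^{-1}(\cS_p)$, wherever $\rho_p\neq0$, define
\begin{equation}\label{eq:T}
T:=\frac{\mu\,\partial_\mu z_p}{v\,\rho_p}=\sum_{j=1}^p\frac{u_j}{\rho_j},\qquad u_j:=\frac{z_j-v}{v}.
\end{equation}
The second equality is the chain rule, as in \eqref{eq:chain}.

Let $t$ be a local coordinate centered at a puncture. By Puiseux's theorem, after a substitution $t=s^k$ the three fixed points of $F$ are meromorphic in $s$. We call such an $s$ a \emph{local parameter}. The next lemma takes the place of the Main Lemma of \cite{Kiw25}.

\begin{lemma}[Main]\label{l:main}
Let $s$ be a local parameter at a puncture. There are meromorphic germs $\mu(s),v(s)$ with $\Phi(\mu,v)=(a,b)$ such that, as $s\to0$:
\begin{enumerate}
\item $v\to\infty$, and $\mu$ tends to a root of unity $\zeta\ne1$;
\item $T$ has a finite non-zero limit.
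\end{enumerate}
\end{lemma}

The proof occupies \S\ref{s:parabolic} and \S\ref{s:poly}.

\subsection{A cubic differential and the Euler characteristic}
By Proposition~\ref{p:interior}, the one-form
$$d\tau:=\frac{da}{\partial_b\omega_p}=-\frac{db}{\partial_a\omega_p}$$
is holomorphic and nowhere zero on $\cS_p$. Define
$$\Theta:=\frac{(G\,d\tau)^3}{a^3P^2}.$$
Being rational, $\Theta$ is a meromorphic cubic differential on $\widehat{\cS_p}$. For example, $\cS_3$ is the line $1+a+b=0$ with $a\neq0$, and there
$$\Theta=\frac{(a^2-1)^3}{(a^3+7a^2-a+1)^2}\Bigl(\frac{da}a\Bigr)^3.$$

\begin{lemma}\label{l:theta}
On $\Phi^{-1}(\cS_p)$,
$$T^3\,\Phi^*\Theta=\frac{(1-\mu)^3\,dv^3}{v\,(v+2-4\mu)^2}.$$
\end{lemma}

\begin{proof}
Put $\lambda:=1/\mu$ and $\epsilon:=1/(\mu v)$, so that $1/\kappa=1+\lambda+\epsilon$ and $a=\epsilon\kappa^3$. Since $F(\kappa)=\kappa$, we have $b=\kappa^2-\kappa-a/\kappa$. Hence
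$$da\wedge db=\kappa(1-\lambda)\,da\wedge d\kappa=\kappa^6(\lambda-1)\,d\epsilon\wedge d\lambda=J\,dv\wedge d\mu,\qquad J:=\frac{\kappa^6(1-\mu)}{\mu^4v^2}.$$
Pull back the identity $d\tau\wedge d\omega_p=da\wedge db$, and evaluate it on a tangent vector to the curve and on $\partial_\mu$. This gives $(\partial_\mu\omega_p)\,d\tau=J\,dv$ along the curve. By \eqref{eq:pull} and \eqref{eq:T}, $\partial_\mu\omega_p=GT/(\kappa\mu)$. So
$$T\,G\,d\tau=\frac{\kappa^7(1-\mu)}{\mu^3v^2}\,dv,\qquad\text{while}\qquad a^3P^2=\frac{\kappa^{21}(v+2-4\mu)^2}{\mu^9v^5}.$$
Divide the cube of the first expression by the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, assuming Lemma~\ref{l:main}]
Near a puncture, Lemmas~\ref{l:main} and~\ref{l:theta} show that $\Theta/(dv/v)^3$ has a finite non-zero limit. Since $v$ has a pole, $dv/v$ is asymptotic to a non-zero constant times $ds/s$, and $dt/t=k\,ds/s$. So $\Theta$ has a pole of order exactly $3$ at each puncture. Proposition~\ref{p:interior} gives the rest of its divisor. Taking degrees on all components,
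$$-3\chi(\widehat{\cS_p})=3\eta'_{II}(p)-2\eta'(p)-3N_p.$$
Since $\chi(\cS_p)=\chi(\widehat{\cS_p})-N_p$, the theorem follows.
\end{proof}

\section{Parabolic Rescalings}\label{s:parabolic}

Fix a puncture and a local parameter $s$. Let $K$ be the field of meromorphic germs at $s=0$. From now on, $|\cdot|$ is the non-Archimedean absolute value $|z|:=e^{-\ord_0z}$ on $K$. If $|z|\le1$, the \emph{reduction} of $z$ is $\tilde z:=z(0)\in\C$. We write $z\sim w$ if $z=(1+\alpha)w$ with $|\alpha|<1$. Twice we will use that a $1$-Lipschitz permutation of a finite set is an isometry, which holds because some iterate is the identity.

\subsection{Choice of the fixed point}
By \eqref{eq:index}, the three multipliers of $F$ cannot all have a pole. Choose a fixed point $\kappa\in K$ whose multiplier $\lambda$ satisfies $|\lambda|\le1$. Then $\lambda\neq0$ in $K$, since $P$ has finitely many zeros on $\cS_p$. As in \S\ref{s:prelim}, this determines $\mu=1/\lambda$ and $v$ in $K^*$, and $0$ has exact period $p$ under $f=f_{\mu,v}\in K(z)$. No $z_j$ equals $-1$ or $\infty$.

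\begin{lemma}\label{l:size}
We have $|\mu|=1<|v|$, and $|u_j|\le1$ for all $j$.
\end{lemma}

\begin{proof}
With $\epsilon:=\lambda/v$, consider
$$g(y):=\frac{f(vy)}v=1+\frac{y^2}{\lambda y+\epsilon}.$$
If $|\epsilon|>1$, then $g$ maps $\{|y|\le1\}$ into $\{|y-1|<1\}$, so $0$ is not periodic.

If $|\epsilon|=1$, then as $s\to0$ the complex maps $g$ converge to a quadratic map $g_0$, under which $0$ has some period $d$ dividing $p$. For small $s$, the map $g^d$ is a strict contraction of a small complex disk about $0$ into itself. It therefore fixes its periodic point $0$, and $d=p$. So $(a,b)$ converges to a point of $\cS_p$, which is impossible at a puncture.

Thus $|\epsilon|<1$. If also $|\lambda|<1$, then $|g(y)|>|y|$ whenever $|y|\ge1$, and the orbit of $g(0)=1$ never returns to $0$. Hence $|\lambda|=1$ and $|v|>1$. Finally, $|z|>|v|$ implies $|f(z)|=|z|$, so the cycle of $0$ stays in $\{|z|\le|v|\}$.
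\end{proof}

\subsection{The first return}
Let $\zeta:=\tilde\mu$, and let $q$ be the least positive integer with $|z_q|\le1$. For $1\le j<q$,
$$\frac{z_{j+1}}v=1+\mu\,\frac{z_j}v\cdot\frac{z_j}{z_j+1},$$
and the last factor reduces to $1$. So $z_j/v$ reduces to $1+\zeta+\dots+\zeta^{j-1}$ for $1\le j\le q$. For $j=q$ this must be $0$. Hence $\zeta\neq1$ and $\zeta^q=1$, which proves part (1) of the Main Lemma. Define the complex map
$$R(z):=\tilde z_q+\frac{z^2}{z+1}.$$

\begin{lemma}\label{l:return}
Let $|z|\le1$ and $\tilde z\ne-1$. Then $|f^j(z)-z_j|\le1$ for $1\le j\le q$, and $f^q(z)$ reduces to $R(\tilde z)$. Moreover, $f'(z)$ reduces to $\zeta R'(\tilde z)$, and $f'(f^j(z))$ reduces to $\zeta$ for $1\le j<q$.
\end{lemma}

\begin{proof}
When $|z|,|w|>1$, both expressions in \eqref{eq:diff} reduce to $\zeta$. Since $|z_j|>1$ for $1\le j<q$, induction shows that $f^j(z)-z_j$ reduces to $\zeta^j\tilde z^2/(\tilde z+1)$ for $1\le j\le q$. All the assertions follow.
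\end{proof}

Let $x_i:=R^i(0)$. Then $\tilde z_{iq}=x_i$ up to and including the first time that $x_i=-1$, if there is one. Since $z_{pq}=0$, there is a least $\ell\ge1$ with $x_\ell\in\{0,-1\}$, and $q\ell\le p$. In particular, the $R$-orbit of $0$ is finite. The fixed point $\infty$ of $R$ has multiplier $1$, so by Fatou's theorem the $R$-orbit of $-2$ is infinite.

It follows that $x_1,\dots,x_\ell$ is a segment of $R$. It also follows that no $z_j$ reduces to $-2$, since otherwise the points $z_{j+iq}$ would have infinitely many reductions $R^i(-2)$. Thus $|z_j+2|\ge1$ for all $j$, and \eqref{eq:diff} gives
\begin{equation}\label{eq:table}
|f'(z_j)|=\begin{cases}|z_j|&\text{if }|z_j|<1,\\ |z_j+1|^{-2}&\text{if }|z_j+1|<1,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The initial part of the sum}
Write $T_n:=\sum_{j=1}^nu_j/\rho_j$, so that $T=T_p$.

\begin{lemma}\label{l:initial}
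We have $|\rho_j|=1$ for $1\le j\le q\ell$, and $|T_{q\ell}|=1$. If $x_\ell=0$, then $p=q\ell$.
\end{lemma}

\begin{proof}
For $0\le i<\ell$ and $1\le j\le q$, Lemma~\ref{l:return} gives
$$\tilde\rho_{iq+j}=\zeta^{j-1}(R^i)'(x_1)\ne0,\qquad \tilde u_{iq+j}=\tilde u_j=\frac{\zeta^j-\zeta}{\zeta-1}.$$
Since $\sum_{j=1}^q\zeta^{-j}=0$, summing yields
$$\widetilde T_{q\ell}=\frac{q\zeta}{\zeta-1}\sum_{i=0}^{\ell-1}\frac1{(R^i)'(x_1)}.$$
This is non-zero by Corollary~\ref{c:trans}(1).

If $x_\ell=0$, then no $x_i$ equals $-1$, so $|z_j+1|\ge1$ for all $j$. By \eqref{eq:diff}, $f$ is $1$-Lipschitz on the cycle, hence an isometry of it. Thus $|z_{q\ell}|=|f(z_{q\ell})-f(0)|=|z_{q\ell}|^2$. As $|z_{q\ell}|<1$, we get $z_{q\ell}=0$.
\end{proof}

This proves the Main Lemma when $x_\ell=0$.

\section{Polynomial Rescalings}\label{s:poly}

Assume from now on that $x_\ell=-1$. Then $q\ell<p$, and $|z_j|\ge1$ for $1\le j\le q\ell$.

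\subsection{A stopping time}
By \eqref{eq:table}, $|\rho_{q\ell+1}|>1$, whereas $\rho_{p+1}=0$. Let $m\le p$ be the least integer greater than $q\ell$ such that $|\rho_{m+1}|\le1$. Then
\begin{equation}\label{eq:rho}
|\rho_j|=1\quad(1\le j\le q\ell),\qquad |\rho_j|>1\quad(q\ell<j\le m).
\end{equation}
So the terms $u_j/\rho_j$ with $q\ell<j\le m$ reduce to $0$, and $|T_m|=1$ by Lemma~\ref{l:initial}.

For $1\le j\le m$, put
$$r:=\frac1{|\rho_m|}<1,\qquad r_j:=r^2|\rho_j|,\qquad B_j:=\{z\in K:|z-z_j|\le r_j\}.$$
We have $r_m=r$ and $|f'(z_m)|\le r$. By \eqref{eq:table}, $|z_m|\le r$, so $B_m=\{|z|\le r\}$. Since $|f(z)-z_1|=|z|^2$ on this ball, $f(B_m)\subset B_1$.

Call an index $1\le j<m$ \emph{good} if
$$r_j<\delta_j:=\min\{1,|z_j|,|z_j+1|\}.$$
If $j$ is good, then for all $z,w\in B_j$,
\begin{equation}\label{eq:linear}
f(z)-f(w)\sim f'(z_j)(z-w),\qquad f'(z)\sim f'(z_j).
\end{equation}
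Indeed, $(z+1)(w+1)$ differs from $(z_j+1)^2$ by at most $r_j|z_j+1|$. This is less than $|z_j+1|^2$, and less than $|z_j(z_j+2)|$ because $|z_j+2|\ge1$. Now apply \eqref{eq:diff}. In particular, $f(B_j)\subset B_{j+1}$ when $j$ is good.

The next lemma provides the periodic ball which in \cite{Kiw25} comes from \cite{Kiw14}. The idea of pulling a ball back until it meets the critical value also underlies the comparison of diameters in \cite{Kiw25}.

\begin{lemma}\label{l:balls}
Every index $1\le j<m$ is good.
\end{lemma}

\begin{proof}
Otherwise, let $k<m$ be the largest index that is not good. Either $k+1$ is good or $k+1=m$, so
$$\delta_k|f'(z_k)|\le r_k|f'(z_k)|=r_{k+1}<1.$$
In the three cases of \eqref{eq:table}, the left side equals $|z_k|^2$, $|z_k+1|^{-1}$ and $1$. Only the first is less than $1$. Hence $|z_k|<1$, which forces $k>q\ell$, and
$$|z_{k+1}-z_1|=|z_k|^2\le r_{k+1}.$$
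Thus $z_1\in B_{k+1}$. The indices $k+1,\dots,m-1$ are good, so by \eqref{eq:linear} we have $z_{m-k}\in B_m$ and $|\rho_{m-k}|=|\rho_m|/|\rho_{k+1}|$. Using \eqref{eq:table} and $q\ell<k+1\le m$, we obtain
$$|\rho_{m-k+1}|=|z_{m-k}|\,|\rho_{m-k}|\le\frac1{|\rho_{k+1}|}<1.$$
Since $m-k+1\le m$, this contradicts \eqref{eq:rho}.
\end{proof}

\subsection{Proof of (Main) Lemma~\ref{l:main}}
It remains to show that $|T|=1$. By Lemma~\ref{l:balls}, $z_{im+j}\in B_j$ for all $i\ge0$ and $1\le j\le m$. Of these balls only $B_m$ contains $0$, so $p=nm$ for some $n\ge1$. For $z,w\in B_m$, equations \eqref{eq:diff} and \eqref{eq:linear} give
$$f^m(z)-f^m(w)\sim\mu\rho_m\,(z-w)(z+w+zw).$$
Hence $f^m$ is $1$-Lipschitz on $B_m$, and so it is an isometry of the finite set $\{z_{im}\}$. Put $y_i:=\mu\rho_mz_{im}$. Then $|y_i|\le1$, and taking $w=0$ above,
$$y_{i+1}-y_1\sim y_i^2.$$
By the isometry, $|y_i|=|y_{i+1}-y_1|=|y_i|^2$. Therefore $|y_i|=1$ for $0<i<n$. Moreover $\tilde y_i=Q_c^i(0)$, where $c:=\tilde y_1$, and $Q_c^n(0)=0$.

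Now $\rho_mf'(z_{im})\sim2y_i$. So by \eqref{eq:linear}, for $0\le i<n$ and $1\le j\le m$,
$$\rho_{im+j}\sim\rho_j\prod_{k=1}^i2y_k.$$
Also $\tilde u_{im+j}=\tilde u_j$, since $r_j<1<|v|$. Thus every term of $T$ has absolute value at most $1$, and
$$\widetilde T=\widetilde T_m\sum_{i=0}^{n-1}\ \prod_{k=1}^i\frac1{2\tilde y_k}.$$
We know that $\widetilde T_m\ne0$. For the other factor we use Gleason's argument \cite[Expos\'e~XIX]{DH85}. The number $c$ is a root of the monic integer polynomial $Q_c^n(0)$, so the $\tilde y_k$ are algebraic integers. Multiplying the sum by $\prod_{k=1}^{n-1}2\tilde y_k$ gives $1+2\alpha$, with $\alpha$ an algebraic integer, and this is not zero. Hence $\widetilde T\ne0$. This completes the proof of the Main Lemma, and of Theorem~\ref{A}. \qed

\end{document}
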